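# Port-Hamiltonian systems with rough energy density: exact well-posedness criteria, the regularity threshold, and generic rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two basic theorems on one-dimensional port-Hamiltonian systems are a matrix test for semigroup generation and the implication "generation ⇒ well-posed boundary control". Both are known for smoothly diagonalisable energy densities. We determine what remains true without this hypothesis.

For an arbitrary measurable density we characterise the well-posed boundary conditions, and we characterise the densities for which generation implies well-posedness. Both classical theorems hold for densities of bounded variation or of Zygmund class, with arbitrary eigenvalue crossings. When waves travel in both directions, both fail for a typical density in any continuity class weaker than Lipschitz. For such a density we classify the generators: on an interval, a boundary condition generates a $C_0$-semigroup only if it dissipates a scalar-weighted energy.

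## 1. Introduction

### 1.1 Setting

Consider
$$\partial_t u=P\,\partial_x(\mathcal H u),\qquad 0<x<1,\quad u(t,x)\in\mathbb C^N .$$
The matrix $P$ is real, symmetric and invertible. The *density* $\mathcal H$ is measurable, real symmetric, bounded and uniformly positive definite. Complex Hermitian matrices can be used throughout, with the same proofs.

To include networks, we fix a block decomposition $P=\bigoplus_{e=1}^mP_e$ and require $\mathcal H=\bigoplus_e\mathcal H_e$. The blocks are the *edges*, and each edge has two *ends* $j=(e,0),(e,1)$. The standard setting is $m=1$.

Put $y=\mathcal Hu$ and $G=\mathcal H^{-1}$. The state space is $X=L^2(0,1;\mathbb C^N)$, with inner product $(y,v)=\int\langle Gy,v\rangle$ and norm $\|\cdot\|$. On $H^1(0,1;\mathbb C^N)$ define
$$\mathfrak Ay=\mathcal HPy',\qquad \gamma y=(y(0),y(1))\in\mathbb C^{2N}.$$
For $z=(z_j)\in\mathbb C^{2N}$, the power entering through the end $j$ is the Hermitian form
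$$q_j(z)=\langle P_ez_j,z_j\rangle\ \text{ if } j=(e,1),\qquad q_j(z)=-\langle P_ez_j,z_j\rangle\ \text{ if } j=(e,0).$$
The sum $q=\sum_jq_j$ has signature $(N,N)$, and
$$(\mathfrak Ay,v)+(y,\mathfrak Av)=q(\gamma y,\gamma v).\tag{1}$$

A *boundary condition* is an $N$-dimensional subspace $L=\ker W$ of $\mathbb C^{2N}$, where $W\in\mathbb C^{N\times2N}$. Let $A_L$ be the restriction of $\mathfrak A$ to $\{\gamma y\in L\}$.

We call $L$ **well-posed** if $A_L$ generates a $C_0$-semigroup and, for some $t_0,C>0$, every solution $y\in C^1([0,t_0];X)\cap C([0,t_0];H^1)$ of $\dot y=\mathfrak Ay$ satisfies
$$\|y(t_0)\|^2+\int_0^{t_0}|\gamma y|^2dt\le C\Big(\|y(0)\|^2+\int_0^{t_0}|W\gamma y|^2dt\Big).\tag{2}$$
This is the usual notion [JZ, Ch. 13], with input $W\gamma y$ and all boundary values as outputs.

Every generator satisfies, for some $\kappa$,
$$\|(s-A_L)^{-1}\|\le\kappa/\operatorname{Re}s\quad\text{whenever }\operatorname{Re}s\text{ is large.}\tag{R}$$
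A term $P_0\mathcal Hu$ is a bounded perturbation. It affects neither (R), nor generation, nor well-posedness [JZ, Lemma 13.1.14], so we omit it.

### 1.2 What was known

For every density, $A_L$ generates a contraction semigroup if and only if $q\le0$ on $L$ ([JZ, Thm 7.2.4], [JMZ, Thm 1.1]).

The theory beyond contractions assumes $P\mathcal H=S^{-1}\Delta S$, with $\Delta$ diagonal and $S,\Delta\in C^1$. Under this hypothesis:

* Zwart, Le Gorrec, Maschke and Villegas [ZLMV] proved that generation implies well-posedness.
* Jacob, Morris and Zwart [JMZ] proved that $A_L$ is a generator if and only if
$$L\cap\big(V^-(\mathcal H(0+))\oplus V^+(\mathcal H(1-))\big)=\{0\}.\tag{3}$$
Here $V^\pm(K)$ are the positive and negative spectral subspaces of $KP$.

Picard, Trostorff, Watson and Waurick [PTWW] removed all regularity for dissipative $L$. In exchange they lose one time derivative in the state and two in the output, so they do not obtain (2).

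Exponential stability for dissipative $L$ was characterised by Trostorff and Waurick [TW] under a boundedness condition, and by Kuettler and Waurick [KW] for all measurable densities.

For the scalar wave equation, observability holds under an integral Zygmund condition [FZ] and can fail for Hölder coefficients [CZ]. For the Cauchy problem for systems, estimates under Zygmund conditions are known when the multiplicities are constant [CDFM].

### 1.3 Results

Let $E(s)=\gamma\ker(s-\mathfrak A)$, an $N$-dimensional subspace of $\mathbb C^{2N}$. The **limit set** $\mathcal E(\mathcal H)$ consists of all limits, in the Grassmannian, of sequences $E(s_n)$ with $\operatorname{Re}s_n\to+\infty$. Let $\Phi_s(x,x')$ be the propagator of the ODE $y'=sP^{-1}Gy$.

**Theorem A (all measurable densities).** *Let $\mathcal H$ be any density.*

*(a) $L$ is well-posed if and only if $L\cap E=\{0\}$ for all $E\in\mathcal E(\mathcal H)$.*

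*(b) The following are equivalent.*

1. *Every $L$ for which $A_L$ generates a $C_0$-semigroup is well-posed.*
2. *Every $L$ on which $q$ vanishes is well-posed.*
3. *$q$ is positive definite on every $E\in\mathcal E(\mathcal H)$.*
4. *For some $\ell_0\in(0,1]$,*
$$\sup_{k\in\mathbb R}\ \sup_{0<\ell\le\ell_0}\ \frac1\ell\int_0^\ell\big(|\Phi_{ik}(x,0)|^2+|\Phi_{ik}(1-x,1)|^2\big)dx<\infty.\tag{M}$$

So (M) is the exact range of validity of the theorem of [ZLMV].

For $I=(a,b)$ put
$$Z(\mathcal H;I)=\sup_{0<h<(b-a)/2}\frac1h\int_{a+h}^{b-h}|\mathcal H(x+h)-2\mathcal H(x)+\mathcal H(x-h)|\,dx .$$
Finiteness of $Z$ means membership of the Besov space $B^1_{1,\infty}$.

**Theorem B (above the threshold).** *Let $Z(\mathcal H;(0,1))<\infty$. No assumption is made on the eigenvalues or eigenvectors of $P\mathcal H$.*

*(a) We have $\sup_{k,x,x'}|\Phi_{ik}(x,x')|<\infty$. Hence generation and well-posedness are equivalent.*

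*(b) Suppose also that $\mathcal H(0+)$ and $\mathcal H(1-)$ exist, and that $Z(\mathcal H;(0,\delta))+Z(\mathcal H;(1-\delta,1))\to0$ as $\delta\to0$. Then generation and well-posedness are both equivalent to (3).*

All these hypotheses hold if $\mathcal H$ has bounded variation, because $Z(\mathcal H;I)\le2\operatorname{Var}(\mathcal H;I)$. They also hold in the Zygmund class, where $Z(\mathcal H;I)\le C|I|$. That class contains nowhere differentiable functions. The bound in (a) is condition (B) of [TW], so their stability theory applies as well.

Now let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(h)/h\to\infty$ as $h\to0$, however slowly. Take the closure of the smooth, symmetric, block-diagonal matrix functions in the norm
$$\sup|\mathcal H|+\sup_{x\ne x'}\frac{|\mathcal H(x)-\mathcal H(x')|}{\omega(|x-x'|)} .$$
Let $\mathcal D_\omega$ be the open set of densities in this Banach space. For $\omega\equiv1$ it is the set of continuous densities. Write $t_\pm=\max(\pm t,0)$.

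**Theorem C (generic rigidity below the threshold).** *For every $\mathcal H$ in a dense $G_\delta$ subset of $\mathcal D_\omega$, the following hold for all $L$ simultaneously.*

*(a) $L$ is well-posed if and only if every nonzero $z\in L$ has $q_j(z)<0$ for some $j$.*

*(b) $A_L$ satisfies (R) if and only if, for some $C$,*
$$\sum_jq_j(z)_+\le C\sum_jq_j(z)_-\qquad(z\in L).\tag{4}$$

*(c) Let $m=1$. More generally, suppose that the ends are partitioned into vertices $v$ of at most three ends each, and that $L=\bigoplus_vL_v$ accordingly. Then $A_L$ generates a $C_0$-semigroup if and only if there are numbers $w_j>0$ with*
$$\sum_jw_jq_j(z)\le0\qquad(z\in L).\tag{5}$$

*(d) If some $P_e$ is indefinite, no $A_L$ generates an exponentially stable semigroup.*

*The "if" parts of (a)–(c) hold for every measurable density.*

Thus, for a typical rough density on an interval, the contraction theory gives all generators, up to a scalar weight. Parts (a)–(c) also identify the boundary conditions that work for *all* densities. If some $P_e$ is indefinite, the rate $O(h)$ in Theorem B cannot be replaced by any $\omega(h)$ as above.

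**Example.** The string $\rho\,\phi_{tt}=\phi_{xx}$ corresponds to $y=(\phi_t,\phi_x)$, $G=\operatorname{diag}(\rho,1)$ and $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Impose $\phi_t(1)=0$ and $\phi_x(0)=\alpha\phi_t(0)$, with $\alpha$ real.

For Lipschitz $\rho$, the system is well-posed whenever $\alpha\ne-\sqrt{\rho(0)}$. For typical $\rho$ of modulus $\omega$, it generates a semigroup exactly when $\alpha\ge0$, and it is never well-posed (see Remark 6).

When (2) fails, the worst possible loss can be determined. Let $D(s)u$ denote the solution of $\mathfrak Ay=sy$, $W\gamma y=u$, whenever this problem is uniquely solvable.

**Theorem D (exact loss).** *Let $\mathcal H$ be any density, let $q\le0$ on $L$, and fix $\sigma>0$. On the line $\operatorname{Re}s=\sigma$,*
$$\|D(s)\|\le C|s|^{1/2},\qquad|\gamma D(s)|\le C|s|.$$
*Neither exponent can be lowered, even for a string with continuous density.*

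By Plancherel's theorem, the losses $1$ and $2$ of [PTWW] become $\frac12$ and $1$ for our equation, and these are optimal.

**Scope.** Theorem A decides well-posedness for every density. We do not decide bare generation for every individual density that violates (M). At vertices with four or more ends, generation for a typical density lies between the necessary condition (4) and the sufficient conditions in C(a) and (5).

**Credit for methods.** Theorem A(a) is a condition of Kreiss–Lopatinskii type [K]. Comparing $E(\sigma+ik)$ with real-frequency solutions at scale $1/\sigma$ is in the spirit of subordinacy theory [JL] and, for $N=2$, of Paley–Wiener canonical systems [MP]. Mollified energies and resonant coefficients go back to [CDS], and corrected energies to Tarama [T]; see also [CZ, FZ, CDFM]. The convexity argument in C(c) is familiar from the theory of the structured singular value [PD].

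## 2. Boundary geometry

Throughout, $s=\sigma+ik$. By (1),
$$q(\gamma y)=2\sigma\|y\|^2\quad\text{if }\mathfrak Ay=sy.\tag{6}$$
By (1) and a dimension count, $E(-\bar s)=E(s)^\perp$, where $\perp$ denotes the $q$-orthogonal complement.

Let $\chi_j$ be the scalar affine function on the edge of $j$ that equals $1$ at $j$ and $0$ at the other end. Set $\chi_j=0$ on the other edges. If $(s-\mathfrak A)y=f$ and $\sigma\ge0$, then (1) with $v=\chi_jy$ gives
$$q_j(\gamma y)=2\sigma(\chi_jy,y)-2\operatorname{Re}(f,\chi_jy)+(y,\chi_j'\mathcal HPy)\ge-C\big(\|y\|^2+\|f\|\|y\|\big).\tag{7}$$

Let $\mathcal E_{\max}$ be the set of $N$-dimensional subspaces on which every $q_j$ is nonnegative. By (6) and (7), $q_j(z)\ge-C|z|^2/\sigma$ on $E(s)$ for $\sigma>0$. Therefore
$$\mathcal E(\mathcal H)\subset\mathcal E_{\max}\quad\text{for every density.}\tag{8}$$

Choose linear coordinates at each end such that $q_j=|z_j^{\rm in}|^2-|z_j^{\rm out}|^2$. Then $z^{\rm in},z^{\rm out}\in\mathbb C^N$.

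If $E\in\mathcal E_{\max}$, its projection $E_j$ to the end $j$ is $q_j$-nonnegative. So $\dim E_j$ is at most the positive index of $q_j$. These indices sum to $N$. It follows that $E=\bigoplus_jE_j$, where $E_j$ is the graph of a contraction $z_j^{\rm in}\mapsto z_j^{\rm out}$. Conversely, all such sums belong to $\mathcal E_{\max}$. Those given by strict contractions form a dense subset $\mathcal E^\circ$.

**Lemma 1.** *Assume (R), and let $q$ be positive definite on $E\in\mathcal E(\mathcal H)$. Decompose $z\in L$ as $z^++z^-$, with $z^+\in E$ and $z^-\in E^\perp$. Then*
$$q(z^+)\le(2\kappa+1)^2|q(z^-)| .$$

*Proof.* Let $E(s_n)\to E$ with $\sigma_n\to\infty$. Write $z=\gamma y_n^++\gamma y_n^-$, where $\mathfrak Ay_n^+=s_ny_n^+$ and $\mathfrak Ay_n^-=-\bar s_ny_n^-$. Since $E\cap E^\perp=\{0\}$, we have $\gamma y_n^\pm\to z^\pm$.

The function $y_n=y_n^++y_n^-$ lies in $\operatorname{dom}A_L$, and $(s_n-A_L)y_n=2\sigma_ny_n^-$. Thus $\|y_n\|\le2\kappa\|y_n^-\|$, and so $\|y_n^+\|\le(2\kappa+1)\|y_n^-\|$. By (6), $q(\gamma y_n^\pm)=\pm2\sigma_n\|y_n^\pm\|^2$. Let $n\to\infty$. ∎

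The absorbing condition $z^{\rm in}=0$ gives a contraction semigroup $T_0$, with resolvent $R_0(s)$. For $f$ in the domain of its generator, (1) gives
$$\int_0^\infty|(\gamma T_0(t)f)^{\rm out}|^2dt\le\|f\|^2 .$$
By Plancherel's theorem and density, $\gamma R_0(\cdot)f$ belongs to the Hardy space $H^2$ of the right half-plane for every $f\in X$, with norm at most $C\|f\|$. By the Cauchy–Schwarz inequality,
$$|(\gamma R_0(s)f)^{\rm out}|\le(2\sigma)^{-1/2}\|f\|.\tag{9}$$

## 3. Proof of Theorem A(a)

By compactness, the condition in (a) is equivalent to the existence of $\sigma_0,C>0$ such that
$$|z|\le C|Wz|\qquad(z\in E(s),\ \sigma\ge\sigma_0).\tag{10}$$

**Necessity.** Apply (2) to $e^{st}y$, where $\mathfrak Ay=sy$ and $z=\gamma y$. Divide by $\int_0^{t_0}e^{2\sigma t}dt\ge t_0$ and use (6). This gives $|z|^2\le C|z|^2/\sigma+C|Wz|^2$, which implies (10).

**Sufficiency.** By (10), $W\gamma$ is bijective on $\ker(s-\mathfrak A)$ for $\sigma\ge\sigma_0$. So $D(s)$ exists and is analytic for $\sigma>\sigma_0$. By (10) and (6), both $\gamma D(s)$ and $D(s)$ are uniformly bounded there. The resolvent of $A_L$ is
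$$R(s)=R_0(s)-D(s)W\gamma R_0(s).$$
Hence $R(\cdot)f$ and $\gamma R(\cdot)f$ belong to $H^2$ of the half-plane $\sigma>\sigma_0$, with norms at most $C\|f\|$. By the Paley–Wiener theorem they are the Laplace transforms of functions $y_f$ and $z_f$ with
$$\int_0^\infty e^{-2\sigma_0t}\big(\|y_f\|^2+|z_f|^2\big)dt\le C\|f\|^2 .$$

Let $f\in\operatorname{dom}A_L$. Then
$$sR(s)f-f=R(s)A_Lf=A_LR(s)f .$$
The first equality shows that $y_f(t)=f+\int_0^ty_{A_Lf}$. The second shows that $R(\cdot)f$ is an $H^2$ function with values in $\operatorname{dom}A_L$. Hence $\dot y_f=A_Ly_f$ and $\gamma y_f=z_f$ almost everywhere. By (1),
$$\|y_f(t)\|^2=\|f\|^2+\int_0^tq(z_f)\le Ce^{2\sigma_0t}\|f\|^2 .$$
By density, the maps $f\mapsto y_f(t)$ extend to a strongly continuous, exponentially bounded family with Laplace transform $R(s)$. Such a family is a $C_0$-semigroup with generator $A_L$ [ABHN, Thm 3.1.7].

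Finally, let $y$ be a solution as in (2), and put $u=W\gamma y$. Write a hat for the Laplace transform over $[0,t_0]$. Then
$$(s-\mathfrak A)\hat y=y(0)-e^{-st_0}y(t_0),\qquad W\gamma\hat y=\hat u .$$
Consequently
$$\gamma\hat y=\gamma R(s)y(0)+\gamma D(s)\hat u-e^{-st_0}\gamma R(s)y(t_0).$$
The last term is the transform of a function supported in $[t_0,\infty)$. The first two have $H^2$ norm at most $C(\|y(0)\|+\|u\|_{L^2})$. This bounds $\int_0^{t_0}|\gamma y|^2$ as required, and (1) then bounds $\|y(t_0)\|^2$. ∎

## 4. Proof of Theorem A(b)

**3 ⇒ 1.** If $A_L$ is a generator and $z\in L\cap E$ with $E\in\mathcal E(\mathcal H)$, Lemma 1 gives $q(z)\le0$. Hence $z=0$, and part (a) applies.

**1 ⇒ 2.** If $q$ vanishes on $L$, then $A_L$ generates a contraction semigroup.

**2 ⇒ 3.** By (8), $q\ge0$ on every $E\in\mathcal E(\mathcal H)$. Suppose $0\ne z\in E$ and $q(z)=0$. Some unitary matrix maps $z^{\rm out}$ to $z^{\rm in}$. Its graph is a boundary condition on which $q$ vanishes. It contains $z$, so by (a) it is not well-posed.

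By compactness, statement 3 is equivalent to the existence of $r<1$ and $\sigma_0>0$ with
$$|z^{\rm out}|\le r|z^{\rm in}|\qquad(z\in E(s),\ \sigma\ge\sigma_0).\tag{11}$$
Below, $\Phi(x)=\Phi_{ik}(x,0)$. Differentiation shows that $\Phi^*P\Phi=P$. In particular $|\Phi^{-1}|\le C|\Phi|$.

**4 ⇒ 3.** Let $\mathfrak Ay=sy$ with $\sigma\ge1/\ell_0$, and write $y=\Phi w$. Then
$$w'=\sigma P^{-1}\Phi^*G\Phi\,w.\tag{12}$$
By (M), the coefficient has uniformly bounded $L^1$ norm on $(0,1/\sigma)$. Gronwall's inequality gives, on this interval,
$$|y(0)|\le C|w(x)|\le C|\Phi(x)||y(x)| .$$
Integrate over $(0,1/\sigma)$, and use Cauchy–Schwarz and (M). The result is $|y(0)|^2\le C\sigma\|y\|^2$. The same holds for $y(1)$. By (6), $|z|^2\le Cq(z)$ on $E(s)$, which proves 3.

The converse passes from bounds in a half-plane to bounds at real frequencies, where no polynomial bound is available in advance. It rests on the following lemma.

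**Lemma 2.** *Let $z=(z_1,z_2):\mathbb C\to\mathbb C^N\times\mathbb C^N$ be entire, and let $\tau>0$. Suppose that for every $\delta>0$*
$$|z(s)|\le C_\delta e^{\tau|\operatorname{Re}s|+\delta|s|}.$$
*Let $0\le r<1$ and $0<\tau\sigma\le c_r:=(1-r)/(16e^5)$. Suppose that*
$$|z_2|\le r|z_1|+a\ \text{ on }\operatorname{Re}s=\sigma,\qquad|z_1|\le r|z_2|+a\ \text{ on }\operatorname{Re}s=-\sigma .$$
*Then $|z|\le4a/(1-r)$ on the imaginary axis.*

*Proof.* The hypotheses are invariant under vertical translation. So it suffices to bound $z(0)$, which we may assume is nonzero. For $s=\xi+i\eta$ put
$$\varphi(s)=3\tau|\xi|+\tau(\eta^2-\xi^2)/R .$$
On the disc $|s|\le R$, the function $\varphi$ is $5\tau$-Lipschitz and satisfies $\varphi\ge\tau|\xi|+\tau|s|^2/R$. Taking $\delta=\tau/4$, we find
$$|z|e^{-\varphi}\le Ce^{-\tau R/8}\qquad(R/2\le|s|\le R).$$
Fix $R>2/\tau$ so large that the right side is less than $|z(0)|$.

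The function $\varphi$ is harmonic in the left and right half-discs, so $\log|z|-\varphi$ is subharmonic in each. Hence the maximum of $|z|e^{-\varphi}$ over the disc is attained at a point $s_1\in i\mathbb R$ with $|s_1|<R/2$.

Put $M=|z(s_1)|$. Since $\varphi\ge0=\varphi(0)$, we have $M\ge|z(0)|$. By the Lipschitz bound, $|z(s)|\le e^5M$ for $|s-s_1|\le1/\tau$. The Schwarz lemma gives
$$|z(s_1\pm\sigma)-z(s_1)|\le2e^5\tau\sigma M\le(1-r)M/8 .$$
Insert this in the two hypotheses and add them:
$$(1-r)M\le(1-r)\big(|z_1(s_1)|+|z_2(s_1)|\big)\le2a+(1-r)M/2 .$$
Thus $M\le4a/(1-r)$. ∎

**3 ⇒ 4.** Let $f$ be supported in $[0,\ell]$, with $\|f\|=1$. Let $y_s$ solve $(s-\mathfrak A)y_s=f$ with $y_s(1)=0$. Then
$$y_s(0)=\int_0^\ell\Phi_s(0,x)P^{-1}G(x)f(x)\,dx ,$$
and $z(s)=\gamma y_s$ is entire. We check the hypotheses of Lemma 2 for $(z^{\rm in},z^{\rm out})$.

*Growth.* Let $\tilde G$ be smooth, with the same upper and lower bounds as $G$. The matrix $\tilde GP^{-1}\tilde G$ is Hermitian. So every nonzero solution of $v'=sP^{-1}Gv$ satisfies
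$$\big|(\log\langle\tilde Gv,v\rangle)'\big|\le C\big(|\tilde G'|+|\operatorname{Re}s|+|s||G-\tilde G|\big).$$
The norm $\|G-\tilde G\|_{L^1}$ can be made arbitrarily small. Hence the growth hypothesis holds with $\tau=c_0\ell$, where $c_0$ depends only on $P$ and the bounds for $G$.

*The two lines.* Let $\operatorname{Re}s=\sigma\ge\sigma_0$. Then $y_s-R_0(s)f\in\ker(s-\mathfrak A)$, so (9) and (11) give
$$|z^{\rm out}(s)|\le r|z^{\rm in}(s)|+(2\sigma)^{-1/2}.$$
Now let $\operatorname{Re}s=-\sigma$. Since $E(s)=E(-\bar s)^\perp$, vectors in $E(s)$ satisfy $|z^{\rm in}|\le r|z^{\rm out}|$. Repeat the argument for $-\mathfrak A$, whose absorbing condition is $z^{\rm out}=0$. This gives the same inequality with "in" and "out" exchanged.

Choose $\sigma=c_r/(c_0\ell)$, which is at least $\sigma_0$ for all small $\ell$. Lemma 2 yields $|y_{ik}(0)|\le C\sqrt\ell$, uniformly in $k$, $f$ and $\ell$.

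Since $\Phi^{-1}P^{-1}=P^{-1}\Phi^*$, we have $\langle Py_{ik}(0),v\rangle=(f,\Phi v)$ for $v\in\mathbb C^N$. Taking the supremum over $f$ gives $\int_0^\ell|\Phi v|^2\le C\ell|v|^2$. The point $x=1$ is handled by the reflection $x\mapsto1-x$, $P\mapsto-P$. ∎

## 5. Proof of Theorem B

Eigenvalues of the same sign may cross, but eigenvalues of opposite sign stay apart. We therefore separate only these two groups.

For a positive definite matrix $K$, put $B=P^{-1}K^{-1}$. Let $\Sigma$ equal $\pm1$ on $V^\pm(K)$, and put $S=P\Sigma$. There is a basis in which the forms $P$ and $K^{-1}$ become
$$J=\operatorname{diag}(I,-I)\quad\text{and}\quad\Lambda,\qquad\Lambda\text{ positive and diagonal.}\tag{13}$$
In this basis $B=J\Lambda$, $\Sigma=J$ and $S=I$. Hence $S$ is positive definite and $SB=B^*S$. The spectrum of $B$ is real and avoids $0$, so Riesz projections show that $\Sigma$ and $S$ are smooth functions of $K$.

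Let a dot denote the derivative in a direction $\dot K$. Since $\Sigma^2=I$, the matrix $\dot\Sigma$ anticommutes with $\Sigma$. On matrices anticommuting with $\Sigma$, the map $\Xi\mapsto\Xi B-B\Xi$ is invertible: its eigenvalues are differences of eigenvalues of $B$ of opposite signs.

Solve $i(\Xi B-B\Xi)=-\dot\Sigma$ in this space, and let $T=T(K)[\dot K]$ be the Hermitian part of $P\Xi$. It is smooth in $K$ and linear in $\dot K$. Since $PB=B^*P$,
$$i(TB-B^*T)=-\dot S.\tag{14}$$

**Lemma 3.** *Let $I\subset(0,1)$ be an interval, and let $\mathcal H_0$ be a constant matrix satisfying the same upper and lower bounds as $\mathcal H$. Put*
$$\eta=\|\mathcal H-\mathcal H_0\|_{L^\infty(I)}+Z(\mathcal H;I).$$
*For every real $k$ and every nonzero solution of $y'=ikB(\mathcal H)y$, the oscillation of $\log\langle S(\mathcal H_0)y,y\rangle$ on $I$ is at most $C\eta$. The constant depends only on $P$ and those bounds.*

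*Proof.* We may assume $k\ne0$. Let $\varepsilon=\lambda/|k|$, with a constant $\lambda\ge1$ fixed below. Let $I_\varepsilon$ be the set of points of $I$ at distance more than $\varepsilon$ from its endpoints.

On all of $I$,
$$|(\log\langle S(\mathcal H_0)y,y\rangle)'|\le C|k|\eta .$$
So $I\setminus I_\varepsilon$ contributes at most $C\lambda\eta$. It remains to treat $I_\varepsilon$, if it is nonempty.

On $I_\varepsilon$ put $K=\psi_\varepsilon*\mathcal H$, where $\psi_\varepsilon$ is a standard even, nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. Let $\Delta_h^2$ denote the centred second difference. Then
$$K-\mathcal H=\int_0^\varepsilon\psi_\varepsilon(h)\Delta_h^2\mathcal H\,dh,\qquad K''=\int_0^\varepsilon\psi_\varepsilon''(h)\Delta_h^2\mathcal H\,dh .$$
Consequently
$$\int_{I_\varepsilon}|K-\mathcal H|\le\varepsilon\eta,\qquad\int_{I_\varepsilon}|K''|\le C\eta/\varepsilon .$$
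We also have the pointwise bound
$$|K-\mathcal H_0|+\varepsilon|K'|\le C\min(1,\eta).$$
Integrating $\operatorname{tr}\big((K-\mathcal H_0)'K'\big)$ by parts therefore gives $\int_{I_\varepsilon}|K'|^2\le C\eta/\varepsilon$.

Define the corrected energy matrix
$$\tilde S=S(K)+k^{-1}T(K)[K'] .$$
The correction is $O(1/\lambda)$. Fix $\lambda$ so that $\tilde S$ is uniformly positive definite. Note that $\tilde S=S(\mathcal H_0)+O(\eta)$.

Differentiate $\langle\tilde Sy,y\rangle$, writing $B(\mathcal H)=B(K)+O(|\mathcal H-K|)$. The term of order $k$ vanishes because $SB=B^*S$. The terms of order one cancel by (14). What remains is
$$|(\log\langle\tilde Sy,y\rangle)'|\le C\Big(|k||\mathcal H-K|+\frac{|K''|+|K'|^2}{|k|}\Big).$$
The integral of the right side over $I_\varepsilon$ is at most $C\eta$. Finally, $\log\langle\tilde Sy,y\rangle$ and $\log\langle S(\mathcal H_0)y,y\rangle$ differ by $O(\eta)$. ∎

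**Proof of B(a).** Take $I=(0,1)$ in Lemma 3. This bounds the propagators and gives (M). Apply Theorem A(b).

**Proof of B(b).** Take $\mathcal H_0=\mathcal H(0+)$ and $I=(0,\delta)$, so that $\eta\to0$ as $\delta\to0$. Use the basis (13) for $\mathcal H_0$, and split $y=(y_+,y_-)$ accordingly.

For $x\in I$, the matrix $\Phi=\Phi_{ik}(x,0)$ preserves $|v_+|^2-|v_-|^2$. By Lemma 3 it preserves $|v|^2$ up to a factor $1+O(\eta)$. So its off-diagonal blocks are $O(\sqrt\eta)$. The same is then true of the positive matrix $\Phi^*G\Phi$.

Let $\mathfrak Ay=sy$ with $\sigma>0$, and write $y=\Phi w$. Equation (12) gives
$$(|w_+|^2)'\ge-C\sigma\sqrt\eta\,|w|^2 .$$
Integrate from $0$ to $x$, average over $x\in(0,\delta)$, and use (6):
$$|y_+(0)|^2\le C\big(\delta^{-1}+\sigma\sqrt\eta\big)\|y\|^2\le C\Big(\frac1{\sigma\delta}+\sqrt\eta\Big)|\gamma y|^2 .$$
Let $\sigma\to\infty$ and then $\delta\to0$. Argue in the same way at $x=1$. It follows that $\mathcal E(\mathcal H)$ has the single element $V^-(\mathcal H(0+))\oplus V^+(\mathcal H(1-))$. Theorem A(a) and part (a) finish the proof. ∎

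## 6. Proof of Theorem C

We first show that a typical density has the largest possible limit set. It then imitates every passive reflector at suitable high frequencies.

### 6.1 Resonant perturbations

If smooth functions tend to $0$ uniformly and have bounded Lipschitz constants, they tend to $0$ in the norm of $\mathcal D_\omega$. This is where $\omega(h)/h\to\infty$ is used.

In particular, smooth densities that are constant near $0$ and near $1$ are dense in $\mathcal D_\omega$. To see this, compose a smooth density with uniformly Lipschitz smooth self-maps of $[0,1]$ that are constant near the endpoints and tend to the identity.

Suppose a smooth density is constant on an interval $I$ of one edge. Use the real basis (13) for that edge. Let $Y$ be a Hermitian matrix anticommuting with $J$. Let $\beta$ be a real smooth function with compact support in the interior of $I$. Put
$$V=-iJY=V^*,\qquad U(x)=e^{ikJ\Lambda x},\qquad G_k=G+\frac\beta k\big(UVU^*+\overline{UVU^*}\big).$$
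The matrix $G_k$ is real and symmetric. The perturbation is $O(1/k)$ with derivative $O(1)$. Hence $\mathcal H_k=G_k^{-1}\to\mathcal H$ in $\mathcal D_\omega$ as $k\to\infty$.

**Lemma 4.** *Fix $\sigma$. Substitute $y=Uw$ in $Jy'=(\sigma+ik)G_ky$ on $I$. As $k\to\infty$, the propagator for $w$ converges uniformly to that of*
$$w'=(\sigma J\Lambda+\beta Y)w.\tag{15}$$

*Proof.* Since $\bar U=U^*$, the equation for $w$ is
$$w'=\sigma J\Lambda w+\frac{\sigma+ik}k\,\beta J\big(V+U^{*2}\bar VU^2\big)w .$$
The matrix $V$ connects only eigenvalues of $J\Lambda$ of opposite signs. So every nonzero entry of $U^{*2}\bar VU^2$ is a constant times $e^{ik\nu x}$ with $\nu\ne0$. Also $iJV=Y$.

The coefficient is therefore bounded and converges weak-$*$ in $L^\infty$ to that of (15). The propagators are bounded and equicontinuous. By their integral equation, every uniform limit solves (15). ∎

**Proposition 5.** *The equality $\mathcal E(\mathcal H)=\mathcal E_{\max}$ holds on a dense $G_\delta$ subset of $\mathcal D_\omega$.*

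*Proof.* Fix a metric $d$ on the Grassmannian. For $E=\bigoplus E_j\in\mathcal E^\circ$ and $n\in\mathbb N$, let
$$O(E,n)=\{\mathcal H:\ d(E(s),E)<1/n\text{ for some }s\text{ with }\operatorname{Re}s>n\}.$$
This set is open, because $E(s)$ depends continuously on $\mathcal H$. It suffices to show that it is dense. Indeed, we then intersect over $n$ and over a countable dense set of $E$'s, and use Baire's theorem, (8), and the closedness of $\mathcal E(\mathcal H)$.

Start with a smooth density that is constant within distance $\delta_0<1/2$ of each end. Consider an end $j=(e,0)$; the other ends are treated by reflection.

In the basis (13), $q_j=|z_-|^2-|z_+|^2$. Thus $E_j=\{(\Gamma v,v)\}$ for a strict contraction $\Gamma$. Obtain $Q$ from a singular value decomposition of $\Gamma$ by replacing each singular value $t$ with $-\operatorname{artanh}t$. Put
$$Y=\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix}.$$
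Evaluating $e^Y$ on pairs of singular vectors shows that
$$E_j=\{z:(e^Yz)_+=0\}.\tag{16}$$
If $P_e$ is definite, (16) holds with $Y=0$.

Let $\delta<\delta_0/2$. Choose $\beta\ge0$ supported in $(0,\delta)$, with $\int\beta=1$. Make the perturbation above at all ends, with the same $k$. Let $y$ solve $\mathfrak Ay=(\sigma+ik)y$ for the perturbed density, where $\sigma>0$.

On $[\delta,\delta_0]$ the coefficient is still $\Lambda$, so $|y_+|$ is nondecreasing there. By (6),
$$|w_+(\delta)|^2=|y_+(\delta)|^2\le C\|y\|^2\le C|\gamma y|^2/\sigma .$$
Here $C$ is independent of $\sigma$ and $\delta$, provided $k$ is large.

For fixed $\sigma$, the propagator of (15) over $[0,\delta]$ tends to $e^Y$ as $\delta\to0$. By Lemma 4, $w(\delta)=(e^Y+o(1))y(0)$, if first $k\to\infty$ and then $\delta\to0$. With (16), this gives
$$\operatorname{dist}\big((\gamma y)_j,E_j\big)\le\big(C\sigma^{-1/2}+o(1)\big)|\gamma y| .$$
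Choose $\sigma>n$ large, then $\delta$ small, then $k$ large. The spaces $E(\sigma+ik)$ and $E$ have equal dimension, so they are as close as we wish. Thus $\mathcal H_k\in O(E,n)$ for all large $k$, and $\mathcal H_k\to\mathcal H$. ∎

### 6.2 The classification

Assume $\mathcal E(\mathcal H)=\mathcal E_{\max}$. The sufficiency arguments below do not use this assumption.

**Part (a).** A vector lies in some $E\in\mathcal E_{\max}$ exactly when all $q_j(z)\ge0$. Apply Theorem A(a). For an arbitrary density, sufficiency follows from (8).

**Part (b).** Assume (4). Let $y\in\operatorname{dom}A_L$ and $f=(s-\mathfrak A)y$. By (1), (4) and (7),
$$2\sigma\|y\|^2=q(\gamma y)+2\operatorname{Re}(f,y)\le C\big(\|y\|^2+\|f\|\|y\|\big).$$
So $\sigma\|y\|\le C\|f\|$ for large $\sigma$. In particular $W\gamma$ is injective, hence bijective, on $\ker(s-\mathfrak A)$. Therefore $s-A_L$ is also onto, and (R) holds.

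Conversely, assume (R). Fix $z\in L$ and $\varepsilon>0$. At each end, split $z_j=z_j^++z_j^-$ as follows.

* If $q_j(z)>0$ or $z_j=0$, take $z_j^-=0$.
* If $q_j(z)<0$, take $z_j^+=0$.
* If $z_j\ne0$ and $q_j(z)=0$, nondegeneracy provides $v$ with $q_j(z_j,v)=1$. Subtracting a real multiple of $z_j$, we may assume $q_j(v)=0$. Take $z_j^\pm=z_j/2\pm\varepsilon v$. These two vectors are $q_j$-orthogonal, and $q_j(z_j^\pm)=\pm\varepsilon$.

Extend the nonzero vectors $z_j^\pm$ to a $q_j$-orthogonal basis, and let $E_j$ be the span of its positive vectors. Then $E=\bigoplus E_j$ belongs to $\mathcal E^\circ\subset\mathcal E(\mathcal H)$, with $z^+\in E$ and $z^-\in E^\perp$. Lemma 1 gives
$$\sum_jq_j(z)_+\le q(z^+)\le(2\kappa+1)^2\sum_j\big(q_j(z)_-+\varepsilon\big).$$
Let $\varepsilon\to0$ to obtain (4).

**Part (c).** Assume (5). Let $\mu$ be scalar and affine on each edge, with value $\sqrt{w_j}$ at the end $j$. Then
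$$\mu A_L\mu^{-1}=A_{L'}-(\mu'/\mu)\mathcal HP,\qquad L'=\{(\sqrt{w_j}z_j)_j:z\in L\}.$$
Since $q\le0$ on $L'$, this is a bounded perturbation of a generator. So $A_L$ is a generator. This implication holds on any network.

Conversely, a generator satisfies (R), and hence (4). Fix a vertex $v$ and consider the cone
$$\mathcal C=\{(q_j(z))_{j\in v}:z\in L_v\}.$$

We claim that $\mathcal C$ is convex. It suffices to show that the sum of the points given by $z,z'\in L_v$ lies in $\mathcal C$. This is clear if $z,z'$ are dependent. Otherwise, let $Q_j$ represent $q_j$ on their span. The sum is $(\operatorname{tr}Q_j\Theta)_{j\in v}$, where $\Theta=zz^*+z'z'^*$.

The Hermitian matrices on this span form a real space of dimension four. As $v$ has at most three ends, some Hermitian $\Theta_1\ne0$ satisfies $\operatorname{tr}Q_j\Theta_1=0$ for all $j\in v$. The line $\Theta+t\Theta_1$ meets the boundary of the positive semidefinite cone, at a matrix of the form $z''z''^*$. The vector $z''$ gives the required point, which proves the claim.

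By (4), the closed convex cone $\overline{\mathcal C}$ is disjoint from the compact simplex $\{p_j\ge0,\ \sum p_j=1\}$. A separating functional $(w_j)_{j\in v}$ is nonpositive on $\mathcal C$ and positive on the simplex. Thus all $w_j>0$. Summing over the vertices gives (5).

**Part (d).** Let $O_n$ be the set of densities for which
$$\|(ik-\mathfrak A)y\|<\|y\|/n$$
for some real $k$ and some $y\in H^1_0$. This set is open. We show that it is dense.

Start with a smooth density that is constant on an interval $I$ of an edge with indefinite $P_e$. Choose $Y$ with an eigenvector $v$ of eigenvalue $1$. Let $I'$ be a compact interval in the interior of $I$, with centre $c$. Take $\beta=-2b(x-c)$ on $I'$, where $b>0$.

For $\sigma=0$, equation (15) has the solution $g\,v$ on $I'$, with $g=e^{-b(x-c)^2}$. By Lemma 4, the perturbed equation $\mathfrak Ay_k=iky_k$ has solutions with $U^*y_k\to gv$ uniformly on $I'$.

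Let $\chi$ be a smooth cutoff supported in the interior of $I'$ and equal to $1$ near $c$. Since $(ik-\mathfrak A)(\chi y_k)=-\chi'\mathcal H_kPy_k$,
$$\limsup_{k\to\infty}\frac{\|(ik-\mathfrak A)(\chi y_k)\|}{\|\chi y_k\|}\le C\frac{\|\chi'g\|_{L^2}}{\|\chi g\|_{L^2}} .$$
The right side tends to $0$ as $b\to\infty$. This proves density.

For $\mathcal H\in\bigcap_nO_n$, no $A_L$ has a uniformly bounded resolvent on $i\mathbb R$, because $H_0^1\subset\operatorname{dom}A_L$. Hence no $A_L$ generates an exponentially stable semigroup. Intersecting with the set from Proposition 5 completes the proof of Theorem C. ∎

**Remark 6.** For the string, Theorem C also holds when only the scalar $\rho$ is varied. In the basis (13), a change $\delta\rho$ adds
$$\frac{\delta\rho}{2\sqrt\rho}\begin{pmatrix}1&1\\1&1\end{pmatrix}$$
to $G$. Choose $\delta\rho$ to reproduce the off-diagonal entry of $G_k-G$. The extra diagonal entries contribute a bounded oscillating term to the equation for $w$, and this term tends weak-$*$ to zero. So Lemma 4 and the rest of the proof are unchanged.

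## 7. Proof of Theorem D

**Upper bounds.** By (6), $L\cap E(s)=\{0\}$, so $D(s)$ exists. Since $q\le0$ on $\ker W$, we have $q(z)\le C|z||Wz|$ for all $z$. For $y=D(s)u$, identity (6) therefore gives
$$\|y\|^2\le C|\gamma y||u|.\tag{17}$$
The trace inequality and the ODE give
$$|\gamma y|^2\le C\|y\|\big(\|y\|+\|y'\|\big)\le C|s|\|y\|^2 .$$
Together these yield $|\gamma y|\le C|s||u|$ and $\|y\|^2\le C|s||u|^2$.

**Sharpness.** Consider the string with $W\gamma y=(y_1(0),y_1(1))$. Fix $\theta<1/2$ and $n\in\mathbb N$. The positive continuous $\rho$ for which
$$\|D(\sigma+ik)\|>nk^\theta\quad\text{for some }k\ge1$$
form an open set. We show that it is dense.

We may assume $\rho=\rho_0$ on $[0,\delta]$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$. Put $p=k\sqrt{\rho_0}$. For small $\varepsilon>0$ define, as in [CDS, CZ],
$$\phi(x)=\sin(px)\exp\Big(-\varepsilon p\int_0^x\chi(t)\sin^2(pt)\,dt\Big).$$
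Differentiation gives $\phi''=-k^2\rho_k\phi$ on $[0,\delta]$, where
$$\rho_k=\rho_0\Big(1+2\varepsilon\chi\sin2px+\frac{\varepsilon\chi'}p\sin^2px-\varepsilon^2\chi^2\sin^4px\Big)=\rho_0+O(\varepsilon).$$
Set $\rho_k=\rho$ on $[\delta,1]$. The resulting density is continuous.

Multiply $(i\phi,\phi'/k)$ by a fixed smooth cutoff that is supported in $[0,\delta/2)$ and equals $1$ near $0$. For the density $\rho_k$, the product $v$ satisfies
$$v(0)=(0,\sqrt{\rho_0}),\qquad\|v\|\le C_\varepsilon k^{-1/2},\qquad\|(ik-\mathfrak A)v\|\le Ce^{-c_\varepsilon k}.$$
Let $y=D(\sigma+ik)(1,0)$. By (1),
$$\sqrt{\rho_0}=|q(\gamma y,\gamma v)|\le\|y\|\big(\sigma\|v\|+\|(ik-\mathfrak A)v\|\big).$$
Hence $\|y\|\ge c'_\varepsilon k^{1/2}$ for large $k$. Choosing $\varepsilon$ small and then $k$ large proves density.

Apply Baire's theorem over all $n$ and all rational $\theta<1/2$. For typical continuous $\rho$, no exponent below $1/2$ bounds $D(s)$. By (17), $\|D(s)\|^2\le C|\gamma D(s)|$, so no exponent below $1$ bounds $\gamma D(s)$. ∎
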